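\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\id{\mathrm{Id}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\ft{\mathfrak{t}}
\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\ee{\mathsf{e}}
\newcommand\ff{\mathsf{f}}
\newcommand\hh{\mathsf{h}}
\newcommand\act{\triangleright}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

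\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Simplicity of twisted Heisenberg doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the faithful representations of an arbitrary twisted Heisenberg double over a field of characteristic zero, when the twisting parameter is equal to one or is transcendental.  We show that every nonzero ideal contains a power of one explicit element, and we give a necessary and sufficient condition for simplicity that involves only the twisting and the Hilbert series.  In particular, the Heisenberg double of every connected graded Hopf algebra with finite-dimensional components is simple, and the only $\N$-graded twisted Hopf algebras whose doubles are not simple are those giving quantum Weyl algebras.
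\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

%
\section{Introduction}
%

The \emph{Heisenberg double} $\fh$ of a connected graded Hopf algebra $H^+$ is the algebra of operators on $H^+$ generated by left multiplications and by the regular action of the graded dual $H^-$.  Savage and Yacobi proved a Stone--von Neumann theorem for this algebra (\cite[Th.~2.11]{SY}), and Rosso and Savage extended both the construction and the theorem to twisted Hopf algebras (\cite[Th.~4.3]{RS}).  Over a field, their theorem says that the Fock space $H^+$ is irreducible, that it is the only representation generated by a vacuum vector, and that it is faithful.  For the Weyl algebra, much more than the last assertion is true: the algebra is simple, so \emph{every} nonzero representation is faithful.  The quantum Weyl algebra, on the other hand, has one-dimensional representations.

In this paper we find all the faithful representations of a twisted Heisenberg double.  We work over a field of characteristic zero, with twisting parameter $q$ equal to $1$ or transcendental.  Write the Hilbert series of $H^+$ as $\prod_\lambda (1-t^\lambda)^{-m_\lambda}$, and call $\lambda$ a \emph{root} if $m_\lambda \ne 0$.  The twisting determines a symmetric bilinear form $(-,-)$ on the degrees.  Join two roots, possibly equal, when they are not orthogonal, and let $\Psi$ be the union of those finite components of the resulting graph that contain an edge.  The set $\Psi$ turns out to be finite.  Let $\varrho$ be the sum of its elements, and let $K$ be the operator acting on $H^+_\mu$ by $q^{(\varrho,\mu)}$.  Our main result (Theorem~\ref{theo:main}) is that $K$ belongs to $\fh$, and that \emph{a representation of $\fh$ is faithful if and only if $K$ does not act nilpotently on it}.  Consequently, \emph{$\fh$ is simple if and only if $\Psi$ is empty}.  No assumption of finite generation, growth, commutativity, or generation by primitive elements is made.  For instance, every untwisted Heisenberg double is simple (Corollary~\ref{cor:untwisted}).

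Earlier refinements of the Stone--von Neumann theorem concern modules on which the positive part of $H^-$ acts locally nilpotently.  For $q$-boson algebras, such modules are direct sums of Fock spaces by work of Kashiwara and Nakashima (\cite{Kas,Nak}).  Masuoka proved the same for doubles of Nichols algebras, and showed that the double is dense in $\End H^+$ (\cite{Mas}).  Results of this kind say nothing about proper quotients of $\fh$, which have no vacuum vectors.  As for ideals, the double of a finite-dimensional Hopf algebra is a matrix algebra (see~\cite{Lu}).  Simplicity of certain quantum Weyl algebras was decided by Giaquinto and Zhang (\cite{GZ}), simple localizations of quantized Weyl algebras were found by Jordan (\cite{Jor}), and Li proved that a quasi-classical limit of the $q$-boson algebra is simple (\cite[Th.~4.7]{Li}).  These are the closest precedents known to us.  Apart from the first, they treat specific families of algebras.

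After some preliminaries in Sections~\ref{sec:operators} and~\ref{sec:limit}, we show in Section~\ref{sec:rational} that a proper nonzero graded ideal of $\fh$ produces an element of $H^+$ that is not finite for the adjoint action, but is a quotient of two finite elements of a ring of quotients.  The starting point here is the classical method of minimal relations and X-inner derivations (see~\cite{Kha}).  The emphasis on the finite part of the adjoint action comes from the $\Delta$-methods of Bergen and Passman (\cite{BP}; see also~\cite{KLNY}).  In Section~\ref{sec:transparent} we prove that there is no such element when the degrees of all these quotients are orthogonal to the roots.  In Section~\ref{sec:graph} we prove that any other degree forces $\Psi \ne \varnothing$.  The main theorem is deduced in Section~\ref{sec:ideals}, and Section~\ref{sec:examples} contains examples.

Our hypotheses on the field and on $q$ allow us to specialize $H^+$ to an enveloping algebra in characteristic zero.  We prove nothing about algebraic $q \ne 1$ or about positive characteristic.  In particular, we do not know whether Corollary~\ref{cor:untwisted} holds over every field.

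\subsection*{Notation}

Throughout, $\kk$ is a field of characteristic zero, and $q \in \kk$ is either $1$ or transcendental over $\Q$.  We let $\N$ be the set of nonnegative integers and $\Lambda = \N^r$.  Gradings are by $\Z^r$ unless otherwise stated, and $|a|$ is the degree of $a$; elements are assumed homogeneous whenever their degrees are used.  The \emph{height} $\hgt a$ is the sum of the coordinates of $|a|$.  For a graded space $V$, we write $V_{\le n}$, $V_{>n}$ and $V_+$ for the parts of height $\le n$, $>n$ and $>0$.  Ideals are two-sided.

%
\section{The twisted Heisenberg double} \label{sec:operators}
%

We recall the setting of~\cite{RS}.  A \emph{$(q,\chi',\chi'')$-Hopf algebra} $H^+$ is a connected $\Lambda$-graded algebra and coalgebra, with finite-dimensional components, such that
\[
  \Delta(ab) = \sum q^{\chi'(|a_2|,|b_1|) + \chi''(|a_1|,|b_2|)} a_1b_1 \otimes a_2b_2.
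\]
Here $\chi',\chi'' \colon \Lambda \times \Lambda \to \Z$ are biadditive, and we use Sweedler notation.  In a \emph{$(q,\gamma',\gamma'')$-dual pair} $(H^+,H^-)$, the algebra $H^-$ is identified with the graded dual of $H^+$, and $x \in H^-$ acts on $H^+$ by $a \mapsto \sum q^{\gamma'(|a_1|,|a_2|)} \langle x,a_2 \rangle a_1$.  We fix such a pair and assume that it is \emph{compatible}, meaning that $\chi'(\lambda,\mu) = -\gamma'(\mu,\lambda)$.  This is the condition under which the twisted Heisenberg double $\fh = H^+ \# H^-$ is defined.  By~\cite[Th.~4.3]{RS}, we may regard $\fh$ as a subalgebra of $\End H^+$.  If $q=1$, we take all the biadditive maps to be zero.  Put
\[
  \kappa = \chi'' + \gamma', \qquad \beta(\lambda,\mu) = q^{\kappa(\lambda,\mu)}, \qquad (\lambda,\mu) = \kappa(\lambda,\mu) + \kappa(\mu,\lambda), \qquad \lambda,\mu \in \Z^r.
\]
We abbreviate $\beta(|a|,|b|)$ to $\beta(a,b)$.

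\begin{defin}[Braided Hopf algebra]
  In this paper, a \emph{braided Hopf algebra} is a $(q,\kappa,0)$-Hopf algebra, for some $\Lambda$ and $\kappa$.  Thus $\Delta$ is multiplicative for the product $(a \otimes a')(b \otimes b') = \beta(a',b)\, ab \otimes a'b'$.
\end{defin}

Let $B$ be the algebra $H^+$ with the new coproduct $a \mapsto \sum q^{\gamma'(|a_1|,|a_2|)} a_2 \otimes a_1$.  By compatibility, $B$ is a braided Hopf algebra for the above $\kappa$ (compare~\cite[Prop.~5.1]{RS}).  From now on, $\Delta$ and Sweedler notation refer to $B$.  The antipode satisfies the usual identities
\[
  S(ab) = \beta(a,b) S(b)S(a), \qquad \Delta S(a) = \sum \beta(a_1,a_2) S(a_2) \otimes S(a_1).
\]
Let $B^* = \bigoplus_\lambda B_\lambda^*$, with $B_\lambda^*$ in degree $\lambda$ and with the transposed product and coproduct.  For $a \in B$ and $x \in B^*$, define
\[
  L_a(b) = ab, \qquad R_a(b) = \beta(b,a)^{-1} ba, \qquad \partial_x(b) = \sum x(b_1) b_2, \qquad b \in B.
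\]
Then $\partial_x \partial_{x'} = \partial_{x'x}$, and $a \otimes x \mapsto L_a\partial_x$ is a linear isomorphism $B \otimes B^* \to \fh$.  We write $\fh = \fh(B)$ when $B$ needs to be specified.  It is graded, with $L_a \partial_x$ in degree $|a|-|x|$.

The \emph{adjoint action} of $B$ on a graded algebra $Q \supseteq B$ is given by $b \act a = \sum \beta(b_2,a)\, b_1 a S(b_2)$.  The antipode identities give
\begin{gather}
  b \act (aa') = \sum \beta(b_2,a) (b_1 \act a)(b_2 \act a'), \label{eq:leibniz} \\
  ba = \sum \beta(b_2,a) (b_1 \act a) b_2, \label{eq:commute}
\end{gather}
and, for $a \in B$,
\begin{equation} \label{eq:YD}
  \Delta(b \act a) = \sum \beta(|b_2|+|b_3|,|a_1|)\, \beta(b_2,b_3)\, q^{(|b_3|,|a_2|)}\, b_1 a_1 S(b_3) \otimes (b_2 \act a_2).
\end{equation}

\begin{defin}[Symbol]
  For linear maps $u,u' \colon B \to Q$, let $(u * u')(b) = \sum u(b_1)u'(b_2)$.  We say that $u$ is \emph{finite} if $u(B_{>n})=0$ for some $n$.  The \emph{symbol} of $u$ is $\sigma_u = u * S$, so that $u(b) = \sum \sigma_u(b_1) b_2$.
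\end{defin}

The finite maps $B \to B$ form an algebra under $*$, isomorphic to the ordinary tensor product $B \otimes B^*$.  An operator $u \in \End B$ lies in $\fh$ if and only if $\sigma_u$ is finite.  The largest height in which $\sigma_u$ is nonzero is the \emph{order} of $u$.  Note that
\begin{equation} \label{eq:symbol-R}
  \sigma_{R_a}(b) = \beta(b,a)^{-1}\, b \act a.
\end{equation}
Since $\Delta$ is multiplicative, we have
\begin{align}
  \partial_x L_a &= \sum \beta(|a|-|x_1|,|x_2|)\, L_{\partial_{x_1}a}\, \partial_{x_2}, \label{eq:dL} \\
  \partial_x R_a &= \sum \beta(x_1,a)^{-1} R_{\partial_{x_2}a}\, \partial_{x_1}. \label{eq:dR}
\end{align}
By~\eqref{eq:dL}, if $I$ is a graded ideal of $B$, then $\partial_x(I^m) \subseteq I^{m-\hgt x}$ for $m \ge \hgt x$.

\begin{lem} \label{lem:conjugate}
  Let $x \in B^*$ have height $n$, and fix a degree $\lambda$.
  \begin{enumerate}
    \item \label{item:conj} There are finitely many homogeneous $x_l',x_l'' \in B^*_{\le n}$ with $L_{\partial_x a} = \sum_l \partial_{x_l'} L_a \partial_{x_l''}$ for all $a$ of degree $\lambda$.  The same holds with $R$ in place of $L$.
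    \item \label{item:move} If $I$ is a graded ideal of $B$ and $a \in I^{n+1}$, then $L_a \partial_x \in \fh L_I$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Both parts follow by induction on $n$.  In~\eqref{eq:dL}, the term with $|x_2|=0$ is $L_{\partial_x a}$, and the other terms have $\hgt x_1 < n$.  This proves~\eqref{item:conj} for $L$, and~\eqref{eq:dR} does the same for $R$.  The term of~\eqref{eq:dL} with $|x_1|=0$ is a nonzero multiple of $L_a\partial_x$.  In the other terms, $\hgt x_2 < n$, and $\partial_{x_1} a \in I^{\hgt x_2+1}$ if $a \in I^{n+1}$.  This proves~\eqref{item:move}.
\end{proof}

A \emph{coideal subalgebra} of $B$ is a graded subalgebra $A$ with $\Delta(A) \subseteq B \otimes A$, that is, one preserved by all the $\partial_x$.  The next lemma is a standard variant of a result of~\cite{MM}.

\begin{lem} \label{lem:free}
  Let $A$ be a coideal subalgebra, let $\bar B = B/A_+B$, and define $\delta \colon B \to B \otimes \bar B$ by $\delta(b) = \sum b_1 \otimes \bar b_2$.  Let $w_0=1,w_1,\dotsc$ be homogeneous lifts of a basis of $\bar B$, listed by nondecreasing height.  Then $\delta$ is left $A$-linear, the $\delta(w_j)$ form a basis of the left $Q$-module $Q \otimes \bar B$ for any algebra $Q \supseteq B$, and the $w_j$ form a basis of $B$ as a left $A$-module.  Likewise, $B$ has a homogeneous basis as a right $A$-module.
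\end{lem}

\begin{proof}
  Linearity holds since $\Delta(a) \in a \otimes 1 + B \otimes A_+$ for $a \in A$.  The second claim holds since $\delta(w_j) \in 1 \otimes \bar w_j + \sum_{i<j} B \otimes \bar w_i$.  Hence the $w_j$ are independent over $A$, and they span by induction on height.  For the last claim, use $B/BA_+$ and right multiplication by $A \otimes 1$.
\end{proof}

%
\section{The classical limit} \label{sec:limit}
%

A \emph{Hopf filtration} of $B$ is a chain of graded subspaces $B = B^{(0)} \supseteq B^{(1)} \supseteq \dotsb$, with zero intersection, such that
\[
  B^{(1)} \subseteq B_+, \qquad B^{(s)}B^{(t)} \subseteq B^{(s+t)}, \qquad \Delta(B^{(s)}) \subseteq \sum_t B^{(t)} \otimes B^{(s-t)}.
\]
Such a filtration is preserved by the antipode, and the associated graded space is again a $\Lambda$-graded braided Hopf algebra.

The powers of $B_+$ form a Hopf filtration.  We denote its associated graded algebra by $\gr_+ B$, and call the additional grading \emph{length}.  Choose a homogeneous basis $v_i$, $i \in \cI$, of $B_+/B_+^2$, and put $\alpha_i = |v_i|$.  The $v_i$ are primitive in $\gr_+ B$ and generate it.

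We now specialize $q$ to $1$, as is done for quantum groups in~\cite[Ch.~33]{Lus}.  By Chevalley's extension theorem, $\kk$ has a valuation ring $\cO \supseteq \Q$ whose maximal ideal contains $q-1$.  Its residue field $\kk_0$ has characteristic zero.  Let $P$ be the $\cO$-subalgebra of $\gr_+ B$ generated by the $v_i$.  It is closed under $\Delta$ and $S$.  Its components of fixed degree and length are finitely generated and torsion free, hence free.  Therefore $P \otimes_\cO \kk_0$ is an ordinary Hopf algebra with the same Hilbert series as $B$, generated by the primitive elements $\ee_i = v_i \otimes 1$.  By the Milnor--Moore theorem,
\[
  P \otimes_\cO \kk_0 = U(\fn),
\]
where $\fn$ is a Lie algebra generated by the $\ee_i$ and graded by degree and length.  We call $U(\fn)$ the \emph{classical limit} of $B$.

\begin{lem} \label{lem:domain}
  Every braided Hopf algebra $B$ is a domain, and so is $B \otimes B^*$.  The only elements of $\fh$ with a one-sided inverse are the nonzero scalars.
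\end{lem}

\begin{proof}
  Since $U(\fn)$ is a domain, so are $\gr_+ B$ and $B$.  Braided Hopf algebras are closed under taking graded duals, under reversing both product and coproduct, and under ordinary tensor products (graded by the product of the two monoids).  So $B \otimes B^*$ and $B \otimes (B^*)^{\mathrm{op}}$ are domains.  By~\eqref{eq:dL}, we have $L_a\partial_x L_b \partial_{x'} \equiv \beta(b,x) L_{ab} \partial_{x'x}$ modulo terms of lower order.  Thus, in the associated graded algebra for the order filtration, products of $(\Lambda \times \Lambda)$-homogeneous elements agree up to nonzero scalars with those in $B \otimes (B^*)^{\mathrm{op}}$.  It follows that order is additive on products.  If $uu'=1$, then $u$ and $u'$ lie in the connected graded domain $L_B$, and so are scalars.
\end{proof}

\begin{defin}[Root graph] \label{def:roots}
  Define integers $m_\lambda$ by
  \[
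    \sum_{\lambda \in \Lambda} (\dim H^+_\lambda)\, t^\lambda = \prod_{\lambda \ne 0} (1-t^\lambda)^{-m_\lambda}.
  \]
  The \emph{root graph} has vertex set $\Phi = \{\lambda \mid m_\lambda \ne 0\}$, with an edge (possibly a loop) between $\lambda$ and $\mu$ when $(\lambda,\mu) \ne 0$.  We let $\Psi \subseteq \Phi$ be the union of the finite connected components that contain an edge.  A degree is \emph{transparent} if it is orthogonal to $\Phi$, or equivalently to all the degrees occurring in $B$.
\end{defin}

By the Poincar\'e--Birkhoff--Witt theorem, $m_\lambda = \dim \fn_\lambda$.

%
\section{Finite and rational elements} \label{sec:rational}
%

Let $Q^\ell$ be the graded left Martindale ring of quotients of the domain $B$.  Every homogeneous left $B$-linear map from a nonzero graded ideal $I$ to $B$ is right multiplication by a unique homogeneous $a \in Q^\ell$.  Every homogeneous element arises in this way, and $Ia=0$ implies $a=0$.  The \emph{symmetric} ring of quotients $Q \supseteq B$ is the subalgebra of those $a \in Q^\ell$ such that also $aI \subseteq B$ for some nonzero graded ideal $I$.  It is a domain, as one sees by clearing denominators on both sides.

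An action of a pointed Hopf algebra on a prime algebra extends to a module algebra structure on its symmetric ring of quotients (see~\cite[\S6.4]{Mon}).  We apply this to the bosonization of $(B^*)^{\mathrm{op}}$, which acts on $B$ through the $\partial_x$ and the automorphisms $b \mapsto \beta(|b|,\lambda) b$.  We obtain operators $\partial_x$ on $Q$, of degree $-|x|$, with the same product rule as on $B$.  Equivalently, $\Delta$ extends to a multiplicative map
\[
  \Delta \colon Q \to \prod_\lambda B_\lambda \otimes Q, \qquad \text{with } \partial_x a = \sum x(a_1)a_2.
\]
Hence~\eqref{eq:dL}, \eqref{eq:dR} and Lemma~\ref{lem:conjugate}\eqref{item:conj} hold for $a \in Q$, as identities of maps $B \to Q$.

\begin{defin}[Finite and rational elements]
  Let
  \begin{align*}
    F &= \{f \in Q \mid B_{>n} \act f = 0 \text{ for some } n\}, \\
    Y &= \{y \in B \mid Iy \subseteq F \text{ for some nonzero graded ideal } I \text{ of } F\}.
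  \end{align*}
  We call the elements of $F$ \emph{finite} and those of $Y$ \emph{rational}.  A graded subspace of $Q$ is \emph{stable} if it is preserved by the adjoint action and by all the $\partial_x$.
\end{defin}

\begin{lem} \label{lem:stable}
  Both $F$ and $Y$ are stable subalgebras.
\end{lem}

\begin{proof}
  By~\eqref{eq:leibniz}, $F$ is a graded subalgebra, and it is clearly preserved by the adjoint action.  By~\eqref{eq:symbol-R}, a homogeneous $f$ is finite if and only if $R_f$ lies in the span of the maps $L_a\partial_x$, $a \in Q$.  By~\eqref{eq:dL}, this span is closed under composition with the $\partial_x$ on either side.  So Lemma~\ref{lem:conjugate}\eqref{item:conj} shows that $\partial_x F \subseteq F$.

  If $Iy \subseteq F$ and $I'y' \subseteq F$, then the nonzero ideal $I'I$ multiplies both $y+y'$ and $yy'$ into $F$.  Thus $Y$ is a graded subalgebra.  An element of $B$ of height $k$ maps $I^m$ into $I^{m-k}$ under the adjoint action.  Applying~\eqref{eq:leibniz} to $fy$ with $f \in I^{n+1}$, we see by induction on $n$ that $I^{n+1}(B_{\le n} \act y) \subseteq F$.  The same argument, with~\eqref{eq:dL}, applies to $\partial_x y$.
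\end{proof}

The proof of the next lemma shows how a linear relation over $F$ produces rational elements.

\begin{lem} \label{lem:denominator}
  Suppose $Y \subseteq F$.  For every homogeneous $a \in F$, there is a nonzero homogeneous $c \in Y$ with $ac \in Y$.
\end{lem}

\begin{proof}
  We use the notation of Lemma~\ref{lem:free}, with $A=Y$.  It suffices to show that the $w_j$ are left linearly independent over $F$.  Indeed, choose a nonzero homogeneous $c \in B$ with $ac \in B$, and write $c = \sum c_jw_j$ and $ac = \sum d_jw_j$ with homogeneous $c_j,d_j \in Y$.  Independence gives $ac_j = d_j$, and some $c_j$ is nonzero.

  Make $Q \otimes \bar B$ an $F$-bimodule by $f(a \otimes \bar b)f' = \beta(b,f')\, faf' \otimes \bar b$.  Since $Y \subseteq F$, we have
  \[
    \cA := F \delta(B) = \bigoplus_j F\delta(w_j).
  \]
  By~\eqref{eq:commute}, $\delta(b) f = \sum \beta(b_2,f) (b_1 \act f) \delta(b_2)$, so $\cA$ is a graded sub-bimodule.  It is preserved by $\partial_x \otimes \id$, by~\eqref{eq:dL} and the identity $(\partial_x \otimes \id)\delta = \delta \partial_x$.  The same is then true of $\cN = \cA \cap (Q \otimes \bar B_+)$.  An element $\sum f_j \delta(w_j)$ lies in $\cN$ exactly when $\sum f_jw_j=0$.  We must therefore show that $\cN=0$.

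  Suppose not, and let $j$ be minimal such that $\cN \cap \sum_{i \le j} Q \otimes \bar w_i \ne 0$.  An element of this intersection is determined by its coefficient of $\bar w_j$.  This coefficient lies in $F$, by the triangular form of the $\delta(w_i)$.  So the intersection equals
  \[
    \Big\{ \sum_{i \le j} \phi_i(f) \otimes \bar w_i \ \Big|\ f \in I \Big\}, \qquad \phi_j = \id,
  \]
  where $I$ is a nonzero graded ideal of $F$ preserved by the $\partial_x$.  Each $\phi = \phi_i \colon I \to Q$ is homogeneous of degree $\theta = |w_j|-|w_i|$, commutes with the $\partial_x$, and satisfies
  \begin{equation} \label{eq:phi}
    f \phi(f') = \phi(ff') = \beta(\theta,|f'|)^{-1} \phi(f) f', \qquad f,f' \in I.
  \end{equation}

  We claim that $\phi$ is multiplication by a scalar.  We may assume that $g = \phi(f) \ne 0$ for some homogeneous $f \in I$.  We have $\Delta(g) = \sum f_1 \otimes \phi(f_2)$, so~\eqref{eq:phi} gives
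  \[
    (1 \otimes f)\Delta(g) = \sum \beta(f,f_1) \beta(\theta,|f_2|)^{-1} f_1 \otimes g f_2 = \beta(\theta,|f|)^{-1} (1 \otimes g) \Delta(f).
  \]
  Choose a nonzero homogeneous $b \in B$ with $fb,gb \in B$, and multiply on the right by $\Delta(b)$.  We find that $(1 \otimes f)\Delta(gb)$ and $(1 \otimes g)\Delta(fb)$ are proportional.  These are finite sums.  Their terms with first factor of greatest height are nonzero multiples of $gb \otimes f$ and $fb \otimes g$, respectively.  Hence $g \in \kk f$ and $\theta=0$.  The claim now follows from~\eqref{eq:phi}, since $Q$ is a domain.

  Thus $I \otimes \bar w \subseteq \cA$ for some nonzero $\bar w \in \bar B_+$.  Write $1 \otimes \bar w = \sum_i y_i \delta(w_i)$ with $y_i \in B$.  As the $\delta(w_i)$ are a basis over $Q$, we get $Iy_i \subseteq F$.  So $y_i \in Y$, and $1 \otimes \bar w = \delta(\sum y_iw_i)$.  Applying $\id \otimes \varepsilon$ gives $\sum y_iw_i=0$.  Hence $\bar w=0$, a contradiction.
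\end{proof}

\begin{prop} \label{prop:criterion}
  If $Y \subseteq F$, then $\fh$ has no nonzero proper graded ideal.
\end{prop}

\begin{proof}
  Let $J$ be a nonzero graded ideal.  Choose a homogeneous basis $x^0,x^1,\dotsc$ of $B^*$, listed by nondecreasing height, and let $j$ be minimal such that $J \cap \sum_{i \le j} L_B \partial_{x^i} \ne 0$.  An element of this intersection is determined by its coefficient $c$ of $\partial_{x^j}$, and we denote it by $u_c$.  By~\eqref{eq:dL}, these coefficients form a nonzero graded ideal $I$ of $B$, and
  \[
    L_b u_c = u_{bc}, \qquad u_c L_b = \beta(b,x^j) u_{cb}.
  \]
  The first identity gives $a \in Q^\ell$, of degree $-|x^j|$, with $u_c(1) = ca$.  Evaluating the second at $1$ gives $u_c = L_cR_a$.  In particular $a \ne 0$.  Comparing symbols, we see that $B_{>n} \act a = 0$, where $n = \hgt x^j$.

  We show that every homogeneous $m$ in the finite-dimensional space $B \act a$ lies in $Q$, by downward induction on height.  There is a nonzero graded ideal $I'$ of $B$ with $I'm \subseteq B$ and, by induction, $(B_+ \act m)I' \subseteq B$.  By~\eqref{eq:commute},
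  \[
    bm - \beta(b,m) mb \in \sum_{\hgt x \le n} (B_+ \act m)\, \partial_x b, \qquad b \in B.
  \]
  Hence $m(I')^{n+1} \subseteq B$, as required.  In particular, $a \in F$.

  By Lemma~\ref{lem:denominator}, there is a nonzero homogeneous $y \in Y$ with $d = ay \in B$.  Since $y \in B \cap F$, we have $R_y \in \fh$.  For homogeneous $c \in I$, the operator $R_y u_c$ is a nonzero multiple of $L_cR_d$.  Thus $L_I R_d \subseteq J$.  As $d \ne 0$, there is a homogeneous $x$ with $\partial_x d = 1$.  Let $k = \hgt x$.  Lemma~\ref{lem:conjugate}\eqref{item:conj} gives $1 = \sum_l \partial_{x_l'} R_d \partial_{x_l''}$ with $\hgt x_l' \le k$.  Multiply on the left by $L_g$, where $g \in I^{k+1}$ is nonzero and homogeneous.  By Lemma~\ref{lem:conjugate}\eqref{item:move}, we obtain $L_g \in \fh L_I R_d \fh \subseteq J$.  One more application of Lemma~\ref{lem:conjugate}\eqref{item:conj}, now to $L_g$, gives $1 \in J$.
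\end{proof}

%
\section{Rational elements of transparent degree} \label{sec:transparent}
%

We next extract from rationality a property that makes no reference to $Q$ and survives degeneration.  For $y \in B$, define $\rho_y \colon B \to B$ by $\rho_y(b) = b \act y$.

\begin{defin}[Recurrent element]
  A homogeneous $y \in B$ is \emph{recurrent} if $u * \rho_y$ is finite for some nonzero finite map $u \colon B \to B$.
\end{defin}

\begin{lem} \label{lem:recurrent}
  Let $y \in B$ be nonzero and homogeneous.
  \begin{enumerate}
    \item \label{item:rec-rational} If $y \in Y$, then $y$ is recurrent, and we can choose $u$ with $u(1) \ne 0$.
    \item \label{item:rec-limit} If $y$ is recurrent, then so is its leading term for any Hopf filtration.  Likewise, the image in $U(\fn)$ of an element of $P$ that is recurrent in $\gr_+ B$ is recurrent.
    \item \label{item:rec-primitive} If $y$ is recurrent, then $p \act y = 0$ for all homogeneous primitive $p$ of sufficiently large height.
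  \end{enumerate}
\end{lem}

\begin{proof}
  \eqref{item:rec-rational} Choose a nonzero homogeneous $f \in F$ with $fy \in F$, and a nonzero $c \in B$ with $c(B \act f) \subseteq B$.  Put $u(b) = \beta(b,f)^{-1} c\,(b \act f)$.  Then $u$ is finite and $u(1) \ne 0$.  By~\eqref{eq:leibniz},
  \begin{equation} \label{eq:recurrence}
    (u * \rho_y)(b) = \beta(b,f)^{-1} c\, (b \act (fy)),
  \end{equation}
  which vanishes in large height.

  \eqref{item:rec-limit} Put $B^{(s)} = B$ for $s<0$.  Since $u$ is finite and nonzero, there is a largest $s_0 \in \Z$ with $u(B^{(s)}) \subseteq B^{(s+s_0)}$ for all $s$.  The induced map $\bar u$ of the associated graded algebra is finite and nonzero.  If $\bar y$ is the leading term of $y$, then $\bar u * \rho_{\bar y}$ is induced by $u * \rho_y$, and so is finite.  For the second statement, rescale $u$ so that it preserves $P$ and has nonzero reduction.

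  \eqref{item:rec-primitive} Let $b$ be homogeneous of least height with $u(b) \ne 0$.  For $p$ of large height, we have $0 = (u * \rho_y)(bp) = u(b)(p \act y)$.  Now use Lemma~\ref{lem:domain}.
\end{proof}

\begin{lem} \label{lem:fg}
  Every homogeneous $y \in Y$ lies in a finitely generated stable subalgebra $A \subseteq Y$.
\end{lem}

\begin{proof}
  The space $W = \{\partial_x y \mid x \in B^*\}$ is finite dimensional, and $B \act W$ is stable by~\eqref{eq:YD}.  So $B \act W$ generates a stable subalgebra $A \subseteq Y$.  For each $w$ in a homogeneous basis of $W$, choose $u_w$ as in Lemma~\ref{lem:recurrent}\eqref{item:rec-rational}.  By Lemma~\ref{lem:free}, there is a right $A$-linear map $\pi \colon B \to A$ with $\pi u_w(1) \ne 0$.  Since $\rho_w$ takes values in $A$, we have $\pi \circ (u_w * \rho_w) = (\pi u_w) * \rho_w$.  We may therefore assume that $u_w$ takes values in $A$.

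  Choose $n$ such that $A_{\le n}$ contains the values of all the finite maps $u_w$ and $u_w * \rho_w$.  Let $A'$ be the coideal subalgebra generated by $A_{\le n}$.  We show that $b \act w \in A'$ by induction on $\hgt b$.  Expanding $(u_w * \rho_w)(b)$ gives $u_w(1)(b \act w) \in A'$.  Now $B$ is a domain and is a free left $A'$-module on a basis containing $1$, so $b \act w \in A'$.  Hence $A=A'$.
\end{proof}

Let $\cJ \subseteq B_+$ be a graded ideal of $B$.  We call a graded subspace $V \subseteq B$ \emph{$\cJ$-stable} if $B \act V \subseteq V$ and $\Delta(V) \subseteq B \otimes V + \cJ \otimes B$.  For $\cJ=0$ this means that $V$ is stable.

\begin{lem} \label{lem:step}
  Let $V' \subsetneq V$ be $\cJ$-stable, with no $\cJ$-stable subspace strictly between them.  If all the degrees of $V$ are transparent, then $V = V' \oplus \kk y$, where $y$ is homogeneous and
  \[
    B_+ \act y \subseteq V', \qquad \Delta(y) \in 1 \otimes y + B \otimes V' + \cJ \otimes B.
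  \]
\end{lem}

\begin{proof}
  Take a homogeneous $y \in V \setminus V'$ of least height.  Then $\Delta(y)$ has the stated form.  Put $V'' = V' + B_+ \act y$.  By~\eqref{eq:YD} and transparency, for $b \in B_+$ we have
  \[
    \Delta(b \act y) \equiv \sum b_1S(b_2) \otimes y = 0 \pmod{B \otimes V'' + \cJ \otimes B}.
  \]
  So $V''$ is $\cJ$-stable.  It agrees with $V'$ in degree $|y|$, so it does not contain $y$, and hence $V''=V'$.  Then $V' \oplus \kk y$ is $\cJ$-stable, and must equal $V$.
\end{proof}

\begin{lem} \label{lem:dcc}
  Let $A \subseteq Y$ be a finitely generated stable subalgebra all of whose degrees are transparent.  Then the stable subspaces of $A$ satisfy the descending chain condition.
\end{lem}

\begin{proof}
  By~\eqref{eq:commute}, $\cJ = A_+B$ is an ideal of $B$.  The spaces $A_+$ and $A_+^2$ are $\cJ$-stable, and $m = \dim A_+/A_+^2$ is finite.  By Lemma~\ref{lem:step}, there is a chain $A_+ = V_1 \supset \dotsb \supset V_{m+1} = A_+^2$ with $V_i = V_{i+1} \oplus \kk y_i$ and
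  \begin{equation} \label{eq:flag}
    B_+ \act y_i \subseteq V_{i+1}, \qquad \Delta(y_i) - y_i \otimes 1 - 1 \otimes y_i \in B \otimes V_{i+1} + \cJ \otimes A_+.
  \end{equation}
  For the second inclusion we have also used $\Delta(y_i) \in y_i \otimes 1 + B \otimes A_+$.

  The $y_i$ generate $A$.  Give $y_i$ weight $m+i$, and let $A^{(s)}$ be the span of the words in the $y_i$ of weight at least $s$.  Then $A^{(m+i)} = V_i$ for $1 \le i \le m+1$.  By~\eqref{eq:leibniz} and~\eqref{eq:flag}, the adjoint action preserves $A^{(s)}$.  So $BA^{(s)} \subseteq A^{(s)}B$ by~\eqref{eq:commute}.  Together with~\eqref{eq:flag}, this shows that $B^{(s)} = A^{(s)}B$ is a Hopf filtration, for which the leading terms $\bar y_i \in \gr B$ are primitive.  By Lemma~\ref{lem:free}, $B^{(s)} \cap A = A^{(s)}$.  Hence $\gr A$ is the Hopf subalgebra of $\gr B$ generated by the $\bar y_i$.

  On the degrees of $A$ we have $\beta(\lambda,\mu)\beta(\mu,\lambda) = 1$ and $\beta(\lambda,\lambda)=1$.  So the primitive elements of $\gr A$ form a Lie color algebra under $[p,p'] = pp' - \beta(p,p')p'p = p \act p'$.  Let $\fp$ be the subalgebra generated by the $\bar y_i$.  It is spanned by the brackets $[\cdots[[\bar y_{i_1},\bar y_{i_2}],\bar y_{i_3}],\dotsc,\bar y_{i_k}]$.  By Lemma~\ref{lem:recurrent}, applied to $B$ and then to $\gr B$, we have $[p,\bar y_i]=0$ for primitive $p$ of large height.  Therefore $\fp$ is finite dimensional.

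  The ordered monomials in a homogeneous basis $p_1,\dotsc,p_k$ of $\fp$ span $\gr A$.  Consider the skew polynomial ring on primitive generators $z_i$, with $|z_i| = |p_i|$ and $z_iz_j = \beta(p_i,p_j)z_jz_i$.  Matching ordered monomials gives a coalgebra map from it onto $\gr A$.  In characteristic zero its primitive elements are the linear combinations of the $z_i$, so this map is injective on primitive elements, and hence injective.  It follows that the graded dual of $\gr A$ is a skew polynomial ring in $k$ variables, which is noetherian.  Thus the graded left coideals of $\gr A$ satisfy the descending chain condition.  Finally, if $V \subseteq A$ is stable, then $\gr V$ is such a coideal, and it has the same Hilbert series as $V$.
\end{proof}

\begin{prop} \label{prop:transparent}
  If all the degrees of $Y$ are transparent, then $Y \subseteq F$.
\end{prop}

\begin{proof}
  Suppose not.  By Lemma~\ref{lem:fg}, there is a finitely generated stable subalgebra $A \subseteq Y$ with $A \cap F \ne A$.  By Lemma~\ref{lem:dcc}, there is a minimal stable subspace of $A$ strictly containing $A \cap F$.  Lemma~\ref{lem:step} then gives a homogeneous $y \in Y \setminus F$ with $B_+ \act y \subseteq F$.

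  For nonzero $f \in F$, let $d(f) \in \N$ be the largest height of a homogeneous $b$ with $b \act f \ne 0$, and put $d(0) = -\infty$.  For homogeneous $b \in B$, $f \in F$ and $g \in B \cap F$, we have
  \[
    d(b \act f) \le d(f) - \hgt b, \qquad d(fg) = d(f) + d(g).
  \]
  The inequality is clear.  The equality follows from~\eqref{eq:recurrence}, with $g$ in place of $y$, because $B \otimes B^*$ is a domain graded by the height of its second factor.

  Choose a nonzero homogeneous $f \in F$ with $fy \in F$, and let $n = \max(d(f),d(fy))$.  Choose $k \in \N$ such that
  \begin{equation} \label{eq:bound}
    d(b \act y) \le k - \hgt b
  \end{equation}
  whenever $0 < \hgt b \le n$.  We prove~\eqref{eq:bound} for $\hgt b > n$ by induction.  For such $b$, both $b \act (fy)$ and $b \act f$ vanish.  So~\eqref{eq:leibniz} expresses $f (b \act y)$ as a linear combination of products $(b_1 \act f)(b_2 \act y)$ with $0 < \hgt b_2 < \hgt b$.  On each of these, $d$ is at most $d(f) + k - \hgt b$.  This proves~\eqref{eq:bound}.  It follows that $B_{>k} \act y = 0$, contradicting $y \notin F$.
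\end{proof}

%
\section{The root graph} \label{sec:graph}
%

If $q=1$, every degree is transparent and $\Psi = \varnothing$.  In this section we may therefore assume that $q$ is transcendental.  We use the notation of Section~\ref{sec:limit}, and put $a_{ij} = (\alpha_i,\alpha_j)$.

Let $\tilde\fg$ be the Lie algebra over $\kk_0$ with generators $\ee_i,\ff_i,\hh_i$, $i \in \cI$, and relations
\[
  [\hh_i,\hh_j]=0, \qquad [\hh_i,\ee_j] = a_{ij}\ee_j, \qquad [\hh_i,\ff_j] = -a_{ij}\ff_j, \qquad [\ee_i,\ff_j] = \delta_{ij}\hh_i.
\]
Then $\tilde\fg = \tilde\fn_- \oplus \ft \oplus \tilde\fn$, where $\tilde\fn_-$ and $\tilde\fn$ are free on the $\ff_i$ and the $\ee_i$, and $\ft$ has basis $\hh_i$ (see~\cite[Th.~1.2 and \S1.5]{Kac}).  It is graded by degree and by length, and $\ad \hh_i$ acts in degree $\mu$ by $(\alpha_i,\mu)$.  Let $\fk$ be the kernel of $\tilde\fn \to \fn$.  It is bigraded and lies in length at least two.

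\begin{lem}
  The space $\fk$ is an ideal of $\tilde\fg$.
\end{lem}

\begin{proof}
  Let $\xi_i$ be the bihomogeneous functional on $\gr_+ B$ dual to $v_i$.  Consider the operators
  \[
    b \mapsto \beta(\alpha_i,|b|-\alpha_i)^{-1} (\id \otimes \xi_i)\Delta(b) \qquad \text{and} \qquad b \mapsto (\xi_i \otimes \id)\Delta(b)
  \]
  on $\gr_+ B$.  They send a word $w$ in the $v_j$ to $\sum \beta(\alpha_i,|w'|)^{-1} w'w''$ and $\sum \beta(|w'|,\alpha_i) w'w''$, respectively, where the sums run over the factorizations $w = w'v_iw''$.  Their difference, divided by $q-1$, preserves $P$.  It induces the operator $w \mapsto -\sum (\alpha_i,|w'|) w'w''$ on $U(\fn)$.  So the operator on $U(\tilde\fn)$ given by the same formula preserves the kernel of $U(\tilde\fn) \to U(\fn)$.  This operator is right multiplication by $\ff_i$ on $U(\tilde\fg)/(\tilde\fn_- + \ft)U(\tilde\fg) \cong U(\tilde\fn)$, so it sends $z \in \tilde\fn$ of length at least two to $[z,\ff_i]$.  Hence $[\fk,\ff_i] \subseteq \fk$.  Invariance under the $\ee_i$ and $\hh_i$ is clear.
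\end{proof}

Put $\fg = \tilde\fg/\fk = \tilde\fn_- \oplus \ft \oplus \fn$.  Make $\cI$ a graph, with an edge or loop between $i$ and $j$ when $a_{ij} \ne 0$.  Let $\Gamma$ be a connected component of $\cI$ that contains an edge.  We write $\fn_\Gamma$ for the subalgebra of $\fg$ generated by the $\ee_j$, $j \in \Gamma$, and $\fg_\Gamma$ for the one generated by the $\ee_j$ and $\ff_j$, $j \in \Gamma$.  A degree is \emph{orthogonal to $\Gamma$} if it is orthogonal to all $\alpha_j$, $j \in \Gamma$.  Let $\Psi_\Gamma$ be the set of roots that are not orthogonal to $\Gamma$.  We say that $\Gamma$ is of \emph{finite type} if it is finite, all its $a_{ii}$ are nonzero, and $(2a_{ij}/a_{ii})_{i,j \in \Gamma}$ is a Cartan matrix of finite type.  In this case $(a_{ij})_{i,j \in \Gamma}$ is nonsingular, so the $\alpha_j$, $j \in \Gamma$, are linearly independent.

\begin{lem} \label{lem:finite-type}
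  Let $\Gamma$ be as above.
  \begin{enumerate}
    \item \label{item:type} Suppose there is a $\fg_\Gamma$-module $V$ on which some $\hh_i$, $i \in \Gamma$, is nonzero, and on which the elements of $\fn_\Gamma$ of large height act as zero.  Then $\Gamma$ is of finite type.  Moreover, $\fn_\Gamma$ maps onto the positive part $\fn(\Gamma)$ of the corresponding simple Lie algebra, and the kernel is a graded $\fg_\Gamma$-submodule of $\fg$.
    \item \label{item:trace} Suppose $\Gamma$ is of finite type, and $V \subseteq \fn$ is a finite-dimensional graded $\fg_\Gamma$-submodule of $\fg$.  Then all the degrees of $V$ are orthogonal to $\Gamma$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \eqref{item:type} If $\hh_j$ acts as zero, then so do $\ee_k$ and $\hh_k$ for every neighbor $k$ of $j$.  Hence all $\hh_j$ and $\ee_j$, $j \in \Gamma$, are nonzero on $V$.  In particular the $\ee_j$ have bounded height, so $\Gamma$ is finite.  For $i \ne j$ in $\Gamma$, let $n \ge 1$ be minimal such that $(\ad \ee_i)^n \ee_j$ acts as zero.  The identity
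  \[
    [\ff_i, (\ad \ee_i)^n \ee_j] = -n \big( a_{ij} + \tfrac{n-1}{2} a_{ii} \big) (\ad \ee_i)^{n-1} \ee_j
  \]
  gives $2a_{ij} = (1-n)a_{ii}$.  As every vertex of $\Gamma$ lies on an edge, the $a_{ii}$ are nonzero, and $(2a_{ij}/a_{ii})$ is a generalized Cartan matrix.

  Let $\fn(\Gamma)$ be the positive part of its Kac--Moody algebra.  In the free Lie algebra on the $\ee_j$, $j \in \Gamma$, let $\mathfrak{j}$ be the span of the bihomogeneous elements that act as zero on $V$.  Since the $\hh_j$ are nonzero on $V$, it has no component of length one, and so it is preserved by the $\ad \ff_j$.  No nonzero element of $\fn(\Gamma)$ commutes with all the $\ff_j$ (\cite[Lem.~1.5]{Kac}).  Therefore $\mathfrak{j}$ maps to zero in $\fn(\Gamma)$.  This gives the surjection $\fn_\Gamma \to \fn(\Gamma)$.  Its kernel is the image of the positive part of the ideal defining the Kac--Moody algebra, and so is a graded submodule.  It also shows that $\fn(\Gamma)$ is finite dimensional, so the Cartan matrix is of finite type (\cite[Prop.~4.9]{Kac}).

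  \eqref{item:trace} Write each degree of $V$ as $\mu'+\mu''$, with $\mu' \in \sum_{j \in \Gamma} \N\alpha_j$ and $\mu''$ orthogonal to $\Gamma$.  Each $\hh_j = [\ee_j,\ff_j]$, $j \in \Gamma$, has trace zero on $V$.  So the sum of the $\mu'$, taken with multiplicity, is orthogonal to $\Gamma$, and hence is zero.  Thus every $\mu'$ is zero.
\end{proof}

\begin{prop} \label{prop:components}
  If $\Psi_\Gamma$ is finite, then $\Gamma$ is of finite type, $\Psi_\Gamma$ is the set of positive roots with base $(\alpha_j)_{j \in \Gamma}$, and $m_\lambda=1$ for $\lambda \in \Psi_\Gamma$.  The sets $\Psi_\Gamma$ that are finite are exactly the connected components of $\Psi$.
\end{prop}

\begin{proof}
  A nonzero homogeneous $z \in \fn_\Gamma$ of large height has degree orthogonal to $\Gamma$.  For $j \in \Gamma$, the degree $|z|+\alpha_j$ is then not orthogonal to $\Gamma$, so $[z,\ee_j]=0$.  Thus $\fn_\Gamma$ is finite dimensional.  Lemma~\ref{lem:finite-type}\eqref{item:type}, with $V=\fg$, shows that $\Gamma$ is of finite type.  By Lemma~\ref{lem:finite-type}\eqref{item:trace}, the kernel of $\fn_\Gamma \to \fn(\Gamma)$ is zero.

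  We have $\fn = \fn_\Gamma + \fn'$, where $\fn'$ is the $\fg_\Gamma$-submodule spanned by the brackets involving some $\ee_k$ with $k \notin \Gamma$.  Let $V_0$ be the part of $\fn'$ with degrees in $\Psi_\Gamma$.  For $j \in \Gamma$, the operators $\ad \ee_j$ and $\ad \ff_j$ map all other components of $\fn'$ into $V_0$.  So $V_0 + \sum_{j \in \Gamma} ([\ee_j,V_0] + [\ff_j,V_0])$ is a finite-dimensional submodule, and $V_0=0$ by Lemma~\ref{lem:finite-type}\eqref{item:trace}.  This proves the first assertion.  It also shows that $\Psi_\Gamma$ is connected and orthogonal to all other roots.

  Conversely, a component of $\Psi$ contains a root $\lambda$ that is not transparent, so $(\alpha_i,\lambda) \ne 0$ for some $i$.  The component $\Gamma$ of $i$ in $\cI$ then contains an edge.  The given component of $\Psi$ contains all $\alpha_j$, $j \in \Gamma$, and hence contains $\Psi_\Gamma$.  So $\Psi_\Gamma$ is finite, and equals this component.
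\end{proof}

\begin{prop} \label{prop:nontransparent}
  If some degree of $Y$ is not transparent, then $\Psi \ne \varnothing$.
\end{prop}

\begin{proof}
  Let $Y^\circ \subseteq U(\fn)$ be the image of $P \cap \gr_+ Y$, where $Y$ has the filtration induced from $B$.  It is a bigraded coideal subalgebra with the same Hilbert series as $Y$.  By Lemma~\ref{lem:recurrent}, its bihomogeneous elements are recurrent.  Since $U(\fn)$ is cocommutative, $Y^\circ$ is a Hopf subalgebra, and so is generated by $Y^\circ \cap \fn$.  Hence there is a nonzero bihomogeneous recurrent $z \in \fn$ whose degree is not transparent.

  We claim that the ideal $U(\fn) \act z$ of $\fn$ is finite dimensional.  Take a nonzero finite $u$ with $u * \rho_z$ finite.  Choose $n$ such that both maps vanish on $U(\fn)_{>n}$ and $u$ takes values in $U(\fn)_{\le n}$.  If $\hgt b > 2n$, then
  \[
    \sum u(b_1) \otimes \rho_z(b_2) \in U(\fn)_{\le n} \otimes \fn_{>n}
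  \]
  is in the kernel of multiplication.  So it is zero, by the Poincar\'e--Birkhoff--Witt theorem.  Let $\psi$ be a functional with $\psi u \ne 0$, and let $\zeta$ be a homogeneous functional on $\fn$ of height greater than $2n + \hgt z$.  The product of $\psi u$ and $\zeta \rho_z$ in the domain $U(\fn)^*$ is supported in heights greater than $2n$, where we have just seen that it vanishes.  Thus $\zeta\rho_z=0$, which proves the claim.

  Let $\fb$ be the ideal of $\fg$ generated by $z$.  By the triangular decomposition, its heights are bounded above, so $\fb \cap \fn$ is finite dimensional.  Choose $i$ with $(\alpha_i,|z|) \ne 0$, and let $\Gamma$ be the component of $i$.  It contains an edge.

  Suppose that $\fb$ contains no $\hh_j$, $j \in \Gamma$.  Since $\ad \ff_j$ maps elements of length one into $\kk_0 \hh_j$, the space $\fb \cap \fn$ is then a finite-dimensional graded $\fg_\Gamma$-module, on which $\hh_i$ is nonzero.  The two parts of Lemma~\ref{lem:finite-type} show that $|z|$ is orthogonal to $\Gamma$, a contradiction.

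  So $\hh_j \in \fb$ for some $j \in \Gamma$.  Then $\fb$ contains $\fn_\lambda$ whenever $(\alpha_j,\lambda) \ne 0$.  In particular, it contains $\ee_k$ and $\hh_k$ for the neighbors $k$ of $j$.  By connectedness, $\fb$ contains $\fn_\lambda$ for all $\lambda \in \Psi_\Gamma$.  Hence $\Psi_\Gamma$ is finite, and Proposition~\ref{prop:components} applies.
\end{proof}

Propositions~\ref{prop:nontransparent}, \ref{prop:transparent} and~\ref{prop:criterion} together give the following, whether or not $q=1$.

\begin{cor} \label{cor:graded-simple}
  If $\Psi = \varnothing$, then $\fh(B)$ has no nonzero proper graded ideal.
\end{cor}

%
\section{Ideals and faithful representations} \label{sec:ideals}
%

From now on, let $\Gamma \subseteq \cI$ denote the union of the components that correspond to components of $\Psi$ under Proposition~\ref{prop:components}.  These are mutually orthogonal and have nonsingular Gram matrices.  So the $\alpha_i$, $i \in \Gamma$, are linearly independent in $\Z^r$, and $\Psi$ is the set of positive roots of a finite root system, possibly empty.

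\begin{defin}[The operator $K$]
  Let $\varrho = \sum_{\lambda \in \Psi} \lambda$, and define $K \in \End H^+$ by $K(b) = q^{(\varrho,|b|)} b$.
\end{defin}

We have $(\varrho,\alpha_i) = (\alpha_i,\alpha_i) \ne 0$ for $i \in \Gamma$.  Let $\Lambda_1$ and $\Lambda_2$ be the monoids generated by $\Psi$ and $\Phi \setminus \Psi$, and put
\[
  C = \bigoplus_{\mu \in \Lambda_1} B_\mu, \qquad D = \bigoplus_{\mu \in \Lambda_2} B_\mu.
\]

\begin{lem} \label{lem:split}
  The spaces $C$ and $D$ are braided Hopf subalgebras, with sets of roots $\Psi$ and $\Phi \setminus \Psi$.  Multiplication $C \otimes D \to B$ is bijective, and $dc = \beta(d,c)\, cd$ for $c \in C$, $d \in D$.  The algebra $C$ is generated by primitive elements $v_i \in B_{\alpha_i}$, $i \in \Gamma$.
\end{lem}

\begin{proof}
  The monoids $\Lambda_1$ and $\Lambda_2$ are orthogonal, and the form is nondegenerate on the span of $\Lambda_1$.  So each degree of $B$ is uniquely $\mu_1+\mu_2$ with $\mu_k \in \Lambda_k$.  The first assertion follows, as does the equality $\dim B_{\mu_1+\mu_2} = \dim C_{\mu_1} \dim D_{\mu_2}$.  The component $B_{\mu_1+\mu_2} \to C_{\mu_1} \otimes D_{\mu_2}$ of $\Delta$ sends $cd$ to $c \otimes d$, and is therefore inverse to multiplication.  It sends $dc$ to $\beta(d,c)\, c \otimes d$, which gives the commutation rule.  Finally, $\alpha_i \in \Lambda_1$ only for $i \in \Gamma$, and these $\alpha_i$ are indecomposable in $\Lambda_1$.  So each $v_i$, $i \in \Gamma$, has a unique homogeneous lift to $B$, and these lifts are primitive and generate $C$.
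\end{proof}

\begin{lem} \label{lem:K}
  The operators $K$ and $R_{v_i}K$, $i \in \Gamma$, belong to $\fh$.
\end{lem}

\begin{proof}
  Since $K$ is an algebra automorphism, $b \cdot a = \sum \beta(b_2,a) K(b_1) a S(b_2)$ defines an action of $B$ on itself.  The symbol of $R_aK$ is $b \mapsto \beta(b,a)^{-1}\, b \cdot a$.  It thus suffices to show that $B \cdot 1$ is finite dimensional and contains the $v_i$.

  As $K$ is the identity on $D$, we have $D_+ \cdot 1 = 0$, and so $B \cdot 1 = C \cdot 1$.  With $q_i = \beta(\alpha_i,\alpha_i)$, we have
  \[
    v_i \cdot v_i^n = (q_i^2 - q_i^n)\, v_i^{n+1}.
  \]
  Hence $v_i \cdot 1$ is a nonzero multiple of $v_i$, and $v_i^3 \cdot 1 = 0$.  So $B \cdot 1$ is a quotient of $C/\sum_i C v_i^3$.  In $C$, length is determined by degree, so $C = \gr_+ C$.  By the proof of Proposition~\ref{prop:components}, its classical limit is $U(\fn(\Gamma))$, where $\fn(\Gamma)$ is the positive part of a semisimple Lie algebra.  The quotient $U(\fn(\Gamma))/\sum_i U(\fn(\Gamma))\ee_i^3$ is the finite-dimensional simple module of lowest weight $-\varrho$ (\cite[\S21.4]{Hum}).  By Nakayama's lemma, $C/\sum_i Cv_i^3$ vanishes in every degree in which this module does.
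\end{proof}

\begin{theo} \label{theo:main}
  Let $\kk$ be a field of characteristic zero, and let $q \in \kk$ be equal to $1$ or transcendental over $\Q$.  Let $\fh$ be the twisted Heisenberg double of any compatible dual pair $(H^+,H^-)$.  Then $K \in \fh$ and $K\fh = \fh K$, and the following hold.
  \begin{enumerate}
    \item \label{item:ideal} The algebra $\fh[K^{-1}]$ is simple, and every nonzero ideal of $\fh$ contains a power of $K$.
    \item \label{item:faithful} An $\fh$-module is faithful if and only if $K$ does not act on it as a nilpotent operator.
    \item \label{item:simple} The algebra $\fh$ is simple (equivalently, every nonzero $\fh$-module is faithful) if and only if $\Psi = \varnothing$.
  \end{enumerate}
\end{theo}

\begin{proof}
  We have $K \in \fh$ by Lemma~\ref{lem:K}, and $Ku = q^{(\varrho,|u|)}uK$ for homogeneous $u \in \fh$.  So $\fh' = \fh[K^{-1}] = \bigcup_n K^{-n}\fh$ is a graded subalgebra of $\End B$.  It contains the $R_{v_i}$, $i \in \Gamma$.

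  We first show that a nonzero graded ideal $J$ of $\fh'$ contains $1$.  Take a nonzero homogeneous $u \in J \cap \fh$ of least order, and let $i \in \Gamma$.  Since $v_i$ is primitive,
  \[
    u(bv_i) = u(b)v_i + \sum \beta(b_2,v_i)\, \sigma_u(b_1v_i) b_2.
  \]
  So the element $uR_{v_i} - \beta(|u|,\alpha_i) R_{v_i}u$ of $J$ has symbol $b \mapsto \beta(b,v_i)^{-1} \sigma_u(bv_i)$.  It lies in $\fh$ and has smaller order than $u$, so it is zero.  Thus $\sigma_u$ vanishes on $\sum_i Bv_i = \bigoplus_{\mu \notin \Lambda_2} B_\mu$.

  Extend functionals on $C$ and $D$ by zero, and let $\fh_C$ and $\fh_D$ be the spans of $L_C\partial_{C^*}$ and $L_D\partial_{D^*}$.  By Lemma~\ref{lem:split}, for $c \in C$, $d \in D$, $w \in \fh_C$ and homogeneous $w' \in \fh_D$, we have
  \[
    w(cd) = w(c)\, d, \qquad w'(cd) = \beta(|w'|,|c|)\, c\, w'(d).
  \]
  Hence $\fh_C \cong \fh(C)$ and $\fh_D \cong \fh(D)$, and their homogeneous elements commute up to nonzero scalars that depend only on their degrees.  Since $u$ is homogeneous and $\sigma_u$ is supported on $D$, we can write $u = \sum_k L_{c_k} w_k$.  Here the $c_k$ form a basis of a single component $C_\mu$, the $w_k \in \fh_D$ all have the same degree, and $w_1 \ne 0$.  Choose $x \in C_\mu^*$ with $x(c_k) = \delta_{1k}$.  By Lemma~\ref{lem:conjugate}\eqref{item:conj}, applied to $C$, there are homogeneous $x_l',x_l'' \in C^*$ with $\sum_l \partial_{x_l'} L_{c_k} \partial_{x_l''} = \delta_{1k}$.  For suitable scalars $s_l$, we get
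  \[
    w_1 = \sum_l s_l\, \partial_{x_l'}\, u\, \partial_{x_l''} \in J \cap \fh_D.
  \]
  The root graph of $D$ has no finite component containing an edge.  So $1 \in J$, by Corollary~\ref{cor:graded-simple}.

  The passage to arbitrary ideals is standard (compare~\cite{Jes}).  In a nonzero ideal $J$ of $\fh'$, take a nonzero element $u$ with as few homogeneous components as possible.  Any one of them generates $\fh'$ as an ideal, so we may assume that the component of $u$ of degree zero is $1$.  The commutator of $u$ with a homogeneous element has fewer components, so $u$ is central.  Commuting with the $\partial_x$ forces $u(1) \in \kk$, and commuting with the $L_a$ then forces $u$ to be a scalar.  Thus $\fh'$ is simple.

  If $J$ is a nonzero ideal of $\fh$, then $\bigcup_n K^{-n}JK^{-n}$ is a nonzero ideal of $\fh'$.  So $K^{2n} \in J$ for some $n$.  This proves~\eqref{item:ideal}, and~\eqref{item:faithful} follows by considering annihilators.  If $\Psi = \varnothing$, then $K=1$ and $\fh$ is simple.  Otherwise $K$ is not a scalar, and $K\fh$ is a nonzero proper ideal by Lemma~\ref{lem:domain}.  This proves~\eqref{item:simple}.
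\end{proof}

\begin{rem}
  Since $\sigma_K(1) = 1$, the element $K$ fixes every lowest weight vacuum vector.  So the faithfulness of Fock space in~\cite[Th.~4.3]{RS} is one instance of Theorem~\ref{theo:main}\eqref{item:faithful}.
\end{rem}

\begin{rem}
  Doubles that come from Grothendieck groups are defined over $\Z$ or $\Z[q,q^{-1}]$.  Extending scalars to the field of fractions, we see that every nonzero ideal of such a double contains a nonzero scalar multiple of a power of $K$.  In particular, if $\Psi=\varnothing$, then every module that is faithful over the ground ring is faithful over the double.
\end{rem}

%
\section{Examples} \label{sec:examples}
%

When the form $(-,-)$ vanishes, the root graph has no edges.  This gives the following strengthening of the faithfulness statement in~\cite[Th.~2.11]{SY}.

\begin{cor} \label{cor:untwisted}
  Over a field of characteristic zero, the Heisenberg double of any connected graded Hopf algebra with finite-dimensional components is simple.
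\end{cor}

This applies, for instance, to the quasi-Heisenberg algebra of~\cite{SY} over $\Q$.  It also applies to the double of the Malvenuto--Reutenauer Hopf algebra of permutations, which is neither commutative nor cocommutative and has factorial growth.

For the quantum Weyl algebra $\kk\langle x,\partial \mid \partial x = qx\partial+1 \rangle$ of~\cite[\S6]{RS}, we have $\Phi = \Psi = \{1\}$ and $K = (\partial x - x\partial)^2$.  Here Theorem~\ref{theo:main} reduces to the known simplicity of the localization at $\partial x - x \partial$ (see~\cite{Jor}).  For gradings by $\N$, this is essentially the only way in which simplicity can fail.

\begin{cor}
  Suppose $\Lambda = \N$ and $q$ is transcendental.  Then either $\fh$ is simple, or $H^+ = \kk[x]$ and $\fh \cong \kk\langle x,\partial \mid \partial x = q^k x\partial + 1 \rangle$ for some nonzero integer $k$.
\end{cor}

\begin{proof}
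  If $\fh$ is not simple, then $\Psi \ne \varnothing$.  So the form is nonzero, and any two roots are joined by an edge.  Hence $\Phi=\Psi$.  By Proposition~\ref{prop:components}, this is a positive root system of rank one, so $\Phi = \{\alpha\}$ and $m_\alpha=1$.  The domains $B$ and $B^*$ have Hilbert series $(1-t^\alpha)^{-1}$, and are therefore polynomial rings on one primitive generator.  Now~\eqref{eq:dL} gives the stated relation, with $k = \kappa(\alpha,\alpha) \ne 0$.  It is a defining relation because the $x^i\partial^j$ form a basis of $\fh$.
\end{proof}

\begin{thebibliography}{KLNY19}

\bibitem[BP90]{BP} J.~Bergen and D.~S. Passman, Delta methods in enveloping rings, \emph{J. Algebra} 133 (1990).

\bibitem[GZ95]{GZ} A.~Giaquinto and J.~J. Zhang, Quantum Weyl algebras, \emph{J. Algebra} 176 (1995). arXiv:hep-th/9310196.

\bibitem[Hum72]{Hum} J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

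\bibitem[Jes93]{Jes} E.~Jespers, Simple graded rings, \emph{Comm. Algebra} 21 (1993).

\bibitem[Jor95]{Jor} D.~A. Jordan, A simple localization of the quantized Weyl algebra, \emph{J. Algebra} 174 (1995).

\bibitem[Kac90]{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kas91]{Kas} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} 63 (1991).

\bibitem[Kha91]{Kha} V.~K. Kharchenko, \emph{Automorphisms and derivations of associative rings}, Kluwer, 1991.

\bibitem[KLNY19]{KLNY} S.~Kolb, M.~Lorenz, B.~Nguyen, and R.~Yammine, On the adjoint representation of a Hopf algebra. arXiv:1905.03020.

\bibitem[Li19]{Li} Y.~Li, Quantum boson algebra and Poisson geometry of the flag variety. arXiv:1904.10141.

\bibitem[Lu94]{Lu} J.-H. Lu, On the Drinfeld double and the Heisenberg double of a Hopf algebra, \emph{Duke Math. J.} 74 (1994).

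\bibitem[Lus93]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mas08]{Mas} A.~Masuoka, Generalized $q$-boson algebras and their integrable modules. arXiv:0812.4495.

\bibitem[MM65]{MM} J.~W. Milnor and J.~C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965).

\bibitem[Mon93]{Mon} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, American Mathematical Society, 1993.

\bibitem[Nak02]{Nak} T.~Nakashima, Extremal projectors of $q$-boson algebras. arXiv:math/0206243.

\bibitem[RS14]{RS} D.~Rosso and A.~Savage, Twisted Heisenberg doubles. arXiv:1405.7889.

\bibitem[SY13]{SY} A.~Savage and O.~Yacobi, Categorification and Heisenberg doubles arising from towers of algebras. arXiv:1309.2513.

\end{thebibliography}

\end{document}
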